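\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Wave-heat systems with a general interface]{Sharp energy decay for wave-heat systems on rectangular domains with a general interface}
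\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batty, Paunonen and Seifert showed that the energy of classical solutions of the wave-heat system on two adjacent squares is $o(t^{-2/3})$. We prove this estimate for a Lipschitz heat region of any shape, size and position in a rectangle, and for a large class of heat regions in boxes of every dimension. When the wave region is itself a rectangle we determine the optimal rate for every interface made up of finitely many arcs. It is $t^{-2/3}$, $t^{-8/5}$ or $t^{-2}$, according to a simple geometric rule, and the fastest rate can occur in the presence of trapped rays.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with how the decay of energy in a wave-heat system depends on the interface. Let $\Omega_-,\Omega_+\subset\RR^d$ be disjoint bounded open sets with Lipschitz boundary, not necessarily connected. Let $\Gamma\subseteq\partial\Omega_-\cap\partial\Omega_+$ be a non-empty set such that $\Omega=\Omega_-\cup\Gamma\cup\Omega_+$ is open, and let $\nu$ be the outer normal of $\Omega_-$. The system reads
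\begin{equation}\label{eq:PDE}
\left\{\begin{aligned}
&u_{tt}=\Delta u\ \text{ in }\Omega_-, &&u=0\ \text{ on }\partial\Omega_-\setminus\Gamma,\\
&w_t=\Delta w\ \text{ in }\Omega_+, &&w=0\ \text{ on }\partial\Omega_+\setminus\Gamma,\\
&u_t=w\ \text{ on }\Gamma, &&\partial_\nu u=\partial_\nu w\ \text{ on }\Gamma,
\end{aligned}\right.
\end{equation}
and the solution with initial state $z_0$ has energy
$$E_{z_0}(t)=\frac12\int_{\Omega_-}\big(|\nabla u|^2+|u_t|^2\big)+\frac12\int_{\Omega_+}|w|^2 .$$

In general the energy of classical solutions decays logarithmically \cite{Fat11,Hey26}, and for some domains no better rate holds \cite{MSW26}. If all rays of geometric optics reach the heat region, the decay is polynomial \cite{ZZ07}. In smooth geometries every exponent below $2$ is then admissible \cite{Duy07}, and the exponent $2$ was reached in \cite{ALT16} for a heat region surrounding the wave region. The work closest to ours is that of Batty, Paunonen and Seifert \cite{BPS19}, who considered two unit squares joined along a full side. This configuration has trapped rays, and by separating variables they found the sharp rate $t^{-2/3}$. More recently Heymo\ss{} \cite{Hey26} showed that, up to a loss in the rate, decay depends only on $\Omega_-$ and $\Gamma$.

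We remove the product structure on which \cite{BPS19} rests, with no loss in the rate. Let $Q=(0,a_1)\times\dots\times(0,a_d)$. Throughout the paper one of the following is assumed.
\begin{itemize}
\item[(G1)] $d=2$, $\Omega_-\subseteq Q\subseteq\Omega$, and $\Gamma$ consists of finitely many closed curves and open arcs with pairwise disjoint closures, each arc having two distinct endpoints.
\item[(G2)] $d\ge3$, $\Omega=Q$ and $\Omega_+=Q\cap\omega$. Here the open set $\omega\subset\RR^d$ is invariant under the reflections in the faces of $Q$, and near each boundary point it is, in suitable orthonormal coordinates, the region below the graph of a function with Lipschitz constant less than $1$.
\end{itemize}
Under (G1) the heat region may lie inside $Q$, cross $\partial Q$, or be attached to $Q$ from outside along an arbitrarily short segment. Condition (G2) covers every $C^1$ domain $\Omega_+$ with closure in $Q$.

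\begin{thm}\label{thm:A}
Under \textup{(G1)} or \textup{(G2)}, every classical solution of \eqref{eq:PDE} satisfies $E_{z_0}(t)=o(t^{-2/3})$ as $t\to\infty$. In no dimension does a better rate hold for all such configurations.
\end{thm}

For a rectangular wave region we find the exact rate. Let $\Omega_-=Q=(0,a)\times(0,b)$ and put
\begin{align*}
I&=\{x\in(0,a):(x,0)\in\Gamma\text{ or }(x,b)\in\Gamma\},\\
J&=\{y\in(0,b):(0,y)\in\Gamma\text{ or }(a,y)\in\Gamma\},
\end{align*}
and
\begin{equation}\label{eq:alpha}
\alpha=\begin{cases}
3&\text{if $I$ or $J$ is empty},\\
1&\text{if $I$ is dense in $(0,a)$ and $J$ is dense in $(0,b)$},\\
5/4&\text{otherwise}.
\end{cases}
\end{equation}

\begin{thm}\label{thm:B}
Assume \textup{(G1)} with $\Omega_-=Q$. Then every classical solution of \eqref{eq:PDE} satisfies $E_{z_0}(t)=o(t^{-2/\alpha})$ as $t\to\infty$. This rate is sharp for every choice of $\Gamma$ and $\Omega_+$.
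\end{thm}

Thus a short segment gives the same rate as a full side, while two short perpendicular segments give $t^{-8/5}$. The rate $t^{-2}$ does not require geometric control. For example, let $Q$ be the unit square and let $\Gamma$ consist of the boundary points at distance less than $1/2$ from $(0,0)$ or $(1,1)$. Then $\alpha=1$, although for $1/2<c<1$ the periodic ray through $(c,0)$, $(1,1-c)$, $(1-c,1)$, $(0,c)$ never meets $\overline\Gamma$.

As in \cite{BPS19}, we estimate the resolvent of the generator and apply the Borichev--Tomilov theorem \cite{BT10}. Section~\ref{sec:sg} sets up the semigroup, Section~\ref{sec:res} contains the resolvent bounds, and Section~\ref{sec:energy} deduces the two theorems. Several ideas come from the Schr\"odinger and damped wave equations. Proposition~\ref{prp:torus} refines the stationary form of the observability theorem of Jaffard and Komornik \cite{Jaf90,Kom92}, by an induction over subtori in the spirit of Anantharaman and Maci\`a \cite{AM14}. For the use of Schr\"odinger observability in decay problems see \cite{AL14}. Combining Beurling's theorem with a sieve, as in Section~\ref{sec:rect}, is an idea of Tenenbaum and Tucsnak \cite{TT09}, whose criterion for boundary observability also involves segments in both directions. The exponent $5/4$ comes from a boundary layer similar to the one found for damping on a strip in Nonnenmacher's appendix to \cite{AL14} and in \cite{Sta17}.

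We write $\|\cdot\|_U$ and $\ip\cdot\cdot_U$ for the norm and inner product of $L^2(U)$. The subscript $\Omega_\pm$ is shortened to $\pm$, and the subscript is omitted when the integral is over the whole domain of the function. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the geometry, but not on the frequency $s$ or on the functions being estimated. The open left half-plane is denoted by $\CC_-$.

\section{Well-posedness}\label{sec:sg}

Let $V_\pm$ be the space of functions in $H^1(\Omega_\pm)$ with zero trace on $\partial\Omega_\pm\setminus\Gamma$. Let $V$ be the space of functions on $\Omega$ whose restrictions lie in $V_\pm$ and have equal traces on $\Gamma$. Extension by zero gives $H_0^1(Q)\subseteq V\subseteq H^1(\RR^d)$, so Poincar\'e's inequality holds on $V$.

For a bounded Lipschitz open set $U$, put $U_\tau=\{x\in U:\dist(x,\partial U)<1/\tau\}$. Integration along vertical lines in boundary charts gives, for large $\tau$, the standard inequalities
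\begin{align}
\tau^{1/2}\|\varphi\|_{\partial U}&\lesssim\|\nabla\varphi\|_U+\tau\|\varphi\|_U,\label{eq:tr}\\
\tau\|\varphi\|_{U_\tau}&\lesssim\|\nabla\varphi\|_U+\tau^{1/2}\|\varphi\|_{\partial U},\label{eq:lay1}\\
\tau\|\varphi\|_U&\lesssim\|\nabla\varphi\|_U+\tau\|\varphi\|_{U\setminus U_\tau}.\label{eq:lay2}
\end{align}

\begin{lem}\label{lem:ext}
For large $\tau$, every $\varphi\in V_\pm$ has an extension $\varphi\in V$ with
$\|\nabla\varphi\|+\tau\|\varphi\|\lesssim\|\nabla\varphi\|_\pm+\tau\|\varphi\|_\pm$, uniformly in $\tau$.
\end{lem}

\begin{proof}
There is a bounded extension operator $V_\pm\to V$. Under (G1) this is because $V_-$ and $V_+$ have the same trace space $H^{1/2}_{00}(\Gamma)$; see \cite[Ch.~33]{Tar07}. Under (G2) we reflect oddly in the faces of $Q$, extend across $\partial\omega$, and take the part which is odd in each variable. Now multiply the extension on $\Omega_\mp$ by $(1-\tau\dist(x,\partial\Omega_\mp))_+$, and use \eqref{eq:lay1} on $\Omega_\mp$ and \eqref{eq:tr} on $\Omega_\pm$.
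\end{proof}

The state of the system is $(p,v)$, where $p=\nabla u$ and $v$ equals $u_t$ on $\Omega_-$ and $w$ on $\Omega_+$. The state space is $Z=\nabla V_-\times L^2(\Omega)$; by Rellich's theorem $\nabla V_-$ is closed in $L^2(\Omega_-)^d$. Let $D(A)$ consist of those $(p,v)\in Z$ with $v\in V$ for which some $q\in L^2(\Omega)$ satisfies
$$\ip q\varphi=-\ip p{\nabla\varphi}_--\ip{\nabla v}{\nabla\varphi}_+,\qquad\varphi\in V,$$
and set $A(p,v)=(\nabla v|_{\Omega_-},q)$. Then \eqref{eq:PDE} becomes $\dot z=Az$, and \emph{classical solutions} are those with $z_0\in D(A)$. In the geometry of \cite{BPS19} this is the operator studied there, with $u$ represented by its gradient.

\begin{thm}\label{thm:sg}
The operator $A$ is the generator of a contraction semigroup $(T(t))_{t\ge0}$ on $Z$, and its spectrum lies in $\CC_-$.
\end{thm}

\begin{proof}
We have $\R\ip{A(p,v)}{(p,v)}=-\|\nabla v\|_+^2$. For $\lambda\ne0$ put
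$$b_\lambda(v,\varphi)=\lambda\ip v\varphi+\lambda^{-1}\ip{\nabla v}{\nabla\varphi}_-+\ip{\nabla v}{\nabla\varphi}_+ .$$
The equation $(\lambda-A)(p,v)=(f,h)$ means that $p=(f+\nabla v)/\lambda$ and
\begin{equation}\label{eq:weak}
b_\lambda(v,\varphi)=\ip h\varphi-\lambda^{-1}\ip f{\nabla\varphi}_-,\qquad\varphi\in V.
\end{equation}
The form $b_1$ is coercive, so the Lumer--Phillips theorem gives the first claim.

For $\lambda=is$ with $s\in\RR\setminus\{0\}$, the gradient terms of $b_\lambda(v,v)$ have modulus at least $c_s\|\nabla v\|^2$, so the Fredholm alternative applies to \eqref{eq:weak}. Suppose that $f=0$ and $h=0$. Then $\nabla v=0$ on $\Omega_+$, and the equation gives $v=0$ on $\Omega_+$. Hence $\Delta v+s^2v=0$ in $\Omega$. The component of $\Omega$ containing $Q$ meets $\Omega_+$, so $v=0$ by analyticity. Thus $is\notin\sigma(A)$.

Finally let $-A(p,v)=(f,h)$. Poincar\'e's inequality gives $\|v\|\lesssim\|f\|+\|\nabla v\|_+$. By Lemma~\ref{lem:ext} there is $\varphi\in V$ with $\nabla\varphi=p$ on $\Omega_-$ and $\|\varphi\|_{H^1}\lesssim\|p\|$, and testing with it gives $\|p\|\lesssim\|h\|+\|\nabla v\|_+$. Since $\|\nabla v\|_+^2\le\|(f,h)\|\|(p,v)\|$, the operator $A$ is bounded below. So $0$ is not a boundary point of $\sigma(A)$, and therefore $0\notin\sigma(A)$.
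\end{proof}

\section{Resolvent estimates}\label{sec:res}

From now on $s$ is large and positive. For $h\in L^2(\Omega)$ let $Sh\in V$ be the solution of $b_{is}(Sh,\varphi)=\ip h\varphi$, $\varphi\in V$. Set
$$M(s)=1+\|S\|_{L^2\to L^2},\qquad\|\varphi\|_*=\|\nabla\varphi\|_++s^{1/2}\|\varphi\|_+,\qquad P=-\Delta-s^2 .$$

\begin{lem}\label{lem:red}
\begin{enumerate}[\upshape(a)]
\item $1+\|R(\pm is,A)\|\asymp M(s)$, where $R(\lambda,A)=(\lambda-A)^{-1}$.
\item $\|Sh\|_*^2\lesssim\|h\|\|Sh\|$.
\item If $v\in V$ and $|b_{is}(v,\varphi)|\le\varepsilon_1\|\varphi\|+\varepsilon_2\|\varphi\|_*$ for all $\varphi\in V$, then $\|v\|\lesssim\varepsilon_1M(s)+\varepsilon_2M(s)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(b) Let $v=Sh$. Testing with $v$ and taking real parts gives $\|\nabla v\|_+^2\le\|h\|\|v\|$. Let $\chi=\min\{1,s^{1/2}\dist(x,\RR^d\setminus\Omega_+)\}$. Testing with $\chi^2v$ and taking imaginary parts gives
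$$s\|\chi v\|^2\le\|h\|\|v\|+2s^{1/2}\|\nabla v\|_+\|\chi v\|.$$
Hence $s\|\chi v\|^2\lesssim\|h\|\|v\|$, and \eqref{eq:lay2} with $\tau=s^{1/2}$ proves (b).

(c) Put $\psi=\overline{S\bar v}$. By the symmetry of the form, $\|v\|^2=b_{is}(v,\psi)$. Moreover $\|\psi\|\le M(s)\|v\|$, and $\|\psi\|_*\lesssim M(s)^{1/2}\|v\|$ by (b).

(a) Let $(p,v)=R(is,A)(f,h)$. The imaginary part of \eqref{eq:weak} with $\varphi=v$ yields
\begin{equation}\label{eq:equi}
s^{-1}\|\nabla v\|_-\lesssim\|v\|+\|(f,h)\|.
\end{equation}
With $\psi$ as above, \eqref{eq:equi} applied to $S\bar v$ gives $s^{-1}\|\nabla\psi\|_-\lesssim M(s)\|v\|$. Taking $\varphi=\psi$ in \eqref{eq:weak} we get $\|v\|\lesssim M(s)\|(f,h)\|$, and \eqref{eq:equi} then bounds $p$. The converse inequality is trivial, and complex conjugation exchanges $\pm is$.
\end{proof}

In Sections~\ref{sec:gen} and~\ref{sec:rect} we fix $h$ and write
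$$v=Sh,\qquad N=\|v\|_*,\qquad\cE=s^{3/2}N+s\|h\|.$$
By Lemma~\ref{lem:red}(a),(b), the bound $\|R(is,A)\|=O(|s|^\beta)$ follows once we show that
\begin{equation}\label{eq:goal}
\|v\|\lesssim s^{\beta/2}N+s^\beta\|h\|.
\end{equation}
Note that $\|v\|_+\le N$. The equation for $v$ gives
\begin{equation}\label{eq:main}
\ip{\nabla v}{\nabla\varphi}_--s^2\ip v\varphi_-=is\ip h\varphi+O(sN\|\varphi\|_*),\qquad\varphi\in V.
\end{equation}

\subsection{A general upper bound}\label{sec:gen}

\begin{thm}\label{thm:ub}
Under \textup{(G1)} or \textup{(G2)}, $\|R(is,A)\|=O(|s|^3)$ as $|s|\to\infty$.
\end{thm}

The heat equation acts on the wave as a source concentrated on $\Gamma$, so we need an observability estimate that tolerates such sources. Let $\TT=\RR^d/\prod_j2a_j\ZZ$. A \emph{subtorus} is a closed connected subgroup $G$ of $\TT$. We write $\xi_G$ for the component of $\xi\in\RR^d$ orthogonal to $G$, and $\Lambda_G$ for the Fourier multiplier $(1+|\xi_G|^2)^{1/2}$ on $\TT$. As usual $D=-i\nabla$.

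\begin{prp}\label{prp:torus}
Let $\omega\subseteq\TT$ be open and non-empty. For each subtorus $F\ne\TT$ let $\kappa_F$ be a real smooth $F$-invariant function equal to $1$ near $\TT\setminus(\omega+F)$. Then there is a finite set $\cF$ of proper subtori such that
$$\|u\|\lesssim\|u\|_\omega+\sum_{F\in\cF}\|\Lambda_F^{-1}\kappa_FPu\|,\qquad u\in C^\infty(\TT),\ s\in\RR.$$
\end{prp}

\begin{proof}
We show, by induction on the codimension of a subtorus $G$, that for every such family $(\kappa_F)$ there are a compact set $K\subset\omega+G$ and a finite set $\cF$ of proper subtori containing $G$ such that
\begin{equation}\label{eq:ind}
\|u\|\lesssim\|u\|_K+\sum_{F\in\cF}\|\Lambda_F^{-1}\kappa_FPu\|.
\end{equation}
This is trivial for $G=\TT$, and $G=\{0\}$ gives the proposition. Let $G\neq\TT$ and $\Lambda=\Lambda_G$. Expanding a smooth function $\chi$ in a Fourier series and using Peetre's inequality, we see that $\Lambda_F^{\pm1}\chi\Lambda_F^{\mp1}$ is bounded on $L^2$ for every $F$, and that
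\begin{equation}\label{eq:comm}
\|[\beta(D_G),\chi]f\|\lesssim\|\Lambda^{-1}f\|\quad\text{if }|\nabla\beta(\xi)|\lesssim(1+|\xi|)^{-1}.
\end{equation}

\emph{Step 1: we may assume that $\kappa_G=1$.} The set $K_0=\supp(1-\kappa_G)$ is a compact subset of $\omega+G$. For proper $F\supsetneq G$ choose an admissible cut-off $\kappa_F'$ whose support misses $(K_0+F)\cup\supp(1-\kappa_F)$, and put $\kappa_G'=1$. For these $F$ we have $\kappa_F'P\kappa_Gu=\kappa_F'\kappa_FPu$. Since $\nabla\kappa_G$ is orthogonal to $G$,
$$\|\Lambda^{-1}[P,\kappa_G]u\|+\|(1-\kappa_G)u\|\lesssim\|u\|_{K_0}.$$
So \eqref{eq:ind} for the family $(\kappa_F')$, applied to $\kappa_Gu$, implies \eqref{eq:ind} for $(\kappa_F)$.

\emph{Step 2: propagation.} Let $\theta$ be a unit vector orthogonal to $G$, and let $G_\theta$ be the closure of $G+\RR\theta$. The induction hypothesis for $G_\theta$ provides $K_\theta$ and $\cF_\theta$. As $\omega$ is open, $\omega+G_\theta=\omega+G+\RR\theta$. Hence there are finitely many $t_l\in\RR$ and non-negative $G$-invariant $\chi_l\in C_c^\infty(\omega+G)$ with $\sum_l\chi_l(x-t_l\theta)\ge1$ on $K_\theta$. The $G$-invariant function $q(x)=-\sum_l\int_0^{t_l}\chi_l(x-t\theta)\,\dd t$ satisfies
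$$\theta\cdot\nabla q(x)=\sum_l\big(\chi_l(x-t_l\theta)-\chi_l(x)\big).$$
Suppose that the frequencies of $f\in C^\infty(\TT)$ lie in the cone $\big|\xi_G/|\xi_G|-\theta\big|<\varepsilon$. Since $P$ is symmetric and commutes with $\Lambda$,
$$|\ip{[P,q]\Lambda^{-1}f}f|\lesssim\|\Lambda^{-1}Pf\|\|f\|.$$
On the other hand $[P,q]=-2\nabla q\cdot\nabla-\Delta q$, with $\nabla q$ orthogonal to $G$, so
$$\|[P,q]\Lambda^{-1}f+2i(\theta\cdot\nabla q)f\|\lesssim\varepsilon\|f\|+\|\Lambda^{-1}f\|.$$
With $K_\theta'=\bigcup_l\supp\chi_l$ and a constant independent of $\varepsilon$, it follows that
$$\|f\|_{K_\theta}^2\lesssim\|f\|_{K_\theta'}^2+\big(\varepsilon\|f\|+\|\Lambda^{-1}f\|+\|\Lambda^{-1}Pf\|\big)\|f\|.$$
We insert this into \eqref{eq:ind} for $G_\theta$ and fix $\varepsilon=\varepsilon(\theta)$ small. This gives
$$\|f\|\lesssim\|f\|_{K_\theta'}+\|\Lambda^{-1}f\|+\|\Lambda^{-1}Pf\|+\sum_{F\in\cF_\theta}\|\Lambda_F^{-1}\kappa_FPf\|.$$

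Finitely many of the cones cover all directions orthogonal to $G$. Write $1=\beta_0+\sum_{j\ge1}\beta_j$, where $\beta_0$ has compact support and each other $\beta_j$ is smooth, supported in one of these cones, and homogeneous of degree $0$ near infinity. Choose a $G$-invariant $\chi\in C_c^\infty(\omega+G)$, not identically zero, which equals $1$ on the finitely many sets $K_\theta'$ involved. Apply the last estimate to $f=\beta_j(D_G)u$ and commute $\beta_j(D_G)$ with $\chi$ and $\kappa_F$ by \eqref{eq:comm}. For a finite set $\cF$ with $G\in\cF$ we obtain
\begin{equation}\label{eq:step2}
\|u\|\lesssim\|\chi u\|+\sum_{F\in\cF}\|\Lambda_F^{-1}\kappa_FPu\|+\|\Lambda^{-1}u\|.
\end{equation}

\emph{Step 3: removal of the last term.} We first recover from \eqref{eq:step2} the known estimate
\begin{equation}\label{eq:JK}
\|u\|\lesssim\|\chi u\|+\|Pu\|.
\end{equation}
Both $\chi$ and $P$ commute with translations by $G$. So it suffices to consider $u=e^{i\zeta\cdot x}u'$ with $u'$ invariant under $G$, and we may choose $\zeta$ with $\zeta_G$ in a fixed bounded set. Then $P$ acts on $u'$ as $|D+\zeta_G|^2-E$ for some $E\in\RR$. If \eqref{eq:JK} failed, there would be a sequence of such functions with $\|u_n\|=1$, $\chi u_n\to0$ and $P_nu_n\to0$. By \eqref{eq:step2} and Rellich's theorem on $\TT/G$, a subsequence of $(u_n')$ has a weak limit $u'\ne0$. Looking at a non-zero Fourier coefficient of $u'$ shows that $(E_n)$ is bounded, so we may assume that $E_n$ and $(\zeta_n)_G$ converge. The frequencies of $u'$ then lie on a sphere. Thus $u'$ is a non-zero trigonometric polynomial with $\chi u'=0$, which is impossible.

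For $R\ge1$ apply \eqref{eq:JK} to $u_R=(1+|D_G|^2/R^2)^{-1/2}u$. The commutator of this multiplier with $\chi$ has norm $O(1/R)$, so
$$\|\Lambda^{-1}u\|\le\|u_R\|\lesssim\|\chi u\|+R^{-1}\|u\|+R\|\Lambda^{-1}Pu\|.$$
For large $R$, this and \eqref{eq:step2} give \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
If $\Omega_+\cap Q=\emptyset$, then (G1) holds with $\Omega_-=Q$. This case is contained in Theorem~\ref{thm:rect}, which is proved independently. So assume that $\Omega_+\cap Q\ne\emptyset$.

By Lemma~\ref{lem:ext} there is $\tilde v\in V$ with $\tilde v=v$ on $\Omega_+$ and $\|\nabla\tilde v\|+s^{1/2}\|\tilde v\|\lesssim N$. Then $u=v-\tilde v\in H_0^1(\Omega_-)\subseteq H_0^1(Q)$, and by \eqref{eq:goal} it is enough to prove that $\|u\|\lesssim\cE$. Extend $u$ to $\TT$ by odd reflection. It vanishes on an open set $\omega\subset\TT$: under (G1) we take the union of the reflections of $\Omega_+\cap Q$, and under (G2) the given set. Let $\Sigma\subset\omega$ be the union of the reflections of $\{x\in\Omega_+\cap Q:\dist(x,\Omega_-)<1/s\}$.

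For $\varphi\in H_0^1(Q)$, apply \eqref{eq:main} to $(1-s\dist(x,\Omega_-))_+\varphi$ and subtract the contribution of $\tilde v$. The result is
\begin{equation}\label{eq:source}
|\ip{Pu}\varphi|\lesssim\cE\big(\|\varphi\|+s^{-1}\|\nabla\varphi\|+s^{1/2}\|\varphi\|_\Sigma+s^{-1/2}\|\nabla\varphi\|_\Sigma\big).
\end{equation}
By taking odd parts, this extends to all $\varphi\in H^1(\TT)$. The choice $\varphi=(|D|+s)^{-1}\psi$ with $\psi\in L^2(\TT)$ gives
\begin{equation}\label{eq:crude}
\|(|D|-s)u\|\lesssim s^{-1/2}\cE.
\end{equation}
Let $\Pi$ be a Fourier multiplier whose symbol has compact support, takes values in $[0,1]$, and equals $1$ where $||\xi|-s|\le1$. Then $\|\Pi u\|_\omega\le\|u-\Pi u\|\lesssim\cE$. By Proposition~\ref{prp:torus}, applied to $\Pi u$, it remains to choose $\Pi$, and cut-offs $\kappa_F$ independent of $s$, so that for each proper subtorus $F$
\begin{equation}\label{eq:need}
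\|\Lambda_F^{-1}\kappa_F\Pi Pu\|\le C_F\cE .
\end{equation}

\emph{Case 1:} (G1). Let $\kappa_F=1$ and let $\Pi$ be the projection onto the annulus $||\xi|-s|\le1$. Since $\Sigma$ has area $O(1/s)$, \eqref{eq:source} shows that every Fourier coefficient of $\Pi Pu$ is $O(\cE)$. For $r\ge1$ the annulus contains $O(r)$ lattice points with $|\xi_F|\le r$. Hence the sum of $(1+|\xi_F|^2)^{-1}$ over the annulus is bounded, and \eqref{eq:need} follows.

\emph{Case 2:} (G2). We claim that the compact set $X=\TT\setminus(\omega+F)$ has a neighbourhood $U$ such that
\begin{equation}\label{eq:graph}
s^{1/2}\|\psi\|_\Sigma\lesssim\|\Lambda_F\psi\|\quad\text{if }\supp\psi\subset U.
\end{equation}
By a partition of unity it suffices to work near a point of $X\cap\partial\omega$. Take this point as the origin of coordinates in which $\omega$ is locally $\{y_d<\phi(y')\}$, where $\phi$ has Lipschitz constant $c<1$. The coset of $F$ through the point misses $\omega$, so every vector $t$ tangent to $F$ satisfies $|t_d|\le c|t'|$. The angle between $e_d$ and $F$ therefore exceeds $\pi/4$, and so the component $n$ of $e_d$ orthogonal to $F$ satisfies $n_d>|n'|$. Consequently $y_d-\phi(y')$ increases at a rate bounded below along lines parallel to $n$. Near the origin each such line thus meets $\Sigma$ in a set of length $O(1/s)$. The one-dimensional Sobolev inequality gives $s^{1/2}\|\psi\|_\Sigma\lesssim\|\psi\|+\|n\cdot\nabla\psi\|$, which proves \eqref{eq:graph}.

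As $X$ is $F$-invariant, we can choose $\kappa_F$ supported in $U$. Let $\Pi=\beta(D/s)$ with $\beta\in C_c^\infty(\RR^d)$ equal to $1$ on the ball of radius $2$. Given $f\in L^2(\TT)$, put $\psi=\kappa_F\Lambda_F^{-1}f$. Then
$$s^{1/2}\|\psi(\cdot-y/s)\|_\Sigma\lesssim(1+|y|)^{1/2}\|f\|,\qquad y\in\RR^d.$$
Indeed, this follows from \eqref{eq:graph} when $|y|/s$ is small, and it is trivial otherwise. Both $\Pi\psi$ and $s^{-1}\nabla\Pi\psi$ are integrals of these translates against fixed Schwartz functions of $y$. So \eqref{eq:source} gives $|\ip{Pu}{\Pi\psi}|\lesssim\cE\|f\|$, which is \eqref{eq:need}.
\end{proof}

\subsection{Upper bounds for a rectangular wave region}\label{sec:rect}

\begin{thm}\label{thm:rect}
Assume \textup{(G1)} with $\Omega_-=Q$, and define $\alpha$ by \eqref{eq:alpha}. Then $\|R(is,A)\|=O(|s|^\alpha)$ as $|s|\to\infty$.
\end{thm}

The indices $m$ and $n$ will range over $\frac\pi a\NN$ and $\frac\pi b\NN$ respectively. Put
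$$e_{mn}=\sin mx\,\sin ny,\qquad\sigma_{mn}=m^2+n^2-s^2,\qquad v_{mn}=\ip v{e_{mn}}_Q,$$
and define $h_{mn}$ likewise. Let $\psi_n=\sum_{x\in\{0,a\}}|\int_0^bv(x,y)\sin ny\,\dd y|$, and define $\tilde\psi_m$ in the same way from the horizontal sides. We have
\begin{equation}\label{eq:psi}
\sum_n\psi_n^2\lesssim\|v\|_\Gamma^2\lesssim s^{-1/2}N^2,\qquad\psi_n\lesssim n^{-1/2}N,
\end{equation}
and similarly for $\tilde\psi_m$. The first bound comes from \eqref{eq:tr} on $\Omega_+$. For the second, by Lemma~\ref{lem:ext} the trace of $v$ on $\partial Q$ is that of a function $\tilde v$ with $\|\tilde v\|_{H^1(Q)}\lesssim N$, and by interpolation between $L^2$ and $H^1$ the sine coefficients of a function in $H^{1/2}(0,b)$ are $O(n^{-1/2})$. If $I=\emptyset$, then $\tilde v$ vanishes on the horizontal sides, and its sine expansion in $y$ gives the stronger estimate
\begin{equation}\label{eq:psi2}
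\sum_nn\psi_n^2\lesssim N^2 .
\end{equation}
These trace bounds hold for every $v\in V$, with $N=\|v\|_*$.

For $\varphi\in V$ which is smooth on $\overline Q$, Green's formula turns \eqref{eq:main} into
\begin{equation}\label{eq:green}
\ip v{P\varphi}_Q=is\ip h\varphi-\ip v{\partial_\nu\varphi}_\Gamma+O(sN\|\varphi\|_*).
\end{equation}
Taking $\varphi=e_{mn}$, extended by zero, we find
\begin{equation}\label{eq:mode}
|\sigma_{mn}v_{mn}|\le s|h_{mn}|+m\psi_n+n\tilde\psi_m .
\end{equation}
For fixed $n$ we have $|\sigma_{mn}|\ge m|m-(s^2-n^2)_+^{1/2}|$. Treating separately the value of $m$ nearest to $(s^2-n^2)_+^{1/2}$, we get
\begin{equation}\label{eq:row}
\sum_{m:\,|\sigma_{mn}|>\rho}\frac{m^2}{\sigma_{mn}^2}\lesssim1+\frac{s^2}{\rho^2},\qquad\rho>0.
\end{equation}

These estimates will control the modes far from resonance. The resonant modes are detected by their normal derivative on $\Gamma$. Let $J_0=\{y\in(0,b):(0,y)\in\Gamma\}$, define $J_a$ similarly, and put $|\theta|_\tau=\|\theta\|+\tau^{-2}\|\theta''\|$. Suppose that $\varphi\in C^\infty(\overline Q)$ equals $\theta\in C_c^\infty(J_0)$ on the left side and vanishes on the other sides. Then for $\tau\ge s^{1/2}$
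\begin{equation}\label{eq:test}
|\ip v{P\varphi}_Q|\lesssim s\|h\|\|\varphi\|_Q+N\|\partial_\nu\varphi\|_{\partial Q}+s(\tau^{1/2}N+\|h\|)|\theta|_\tau .
\end{equation}
To see this, apply Lemma~\ref{lem:ext} to $\theta(y)(1-\tau x)_+$, which has the same trace as $\varphi$. This extends $\varphi$ to $\Omega_+$ with $\|\nabla\varphi\|_++\tau\|\varphi\|_+\lesssim\tau^{1/2}|\theta|_\tau$, and \eqref{eq:green} applies.

\begin{lem}\label{lem:neu}
Let $\cR$ be a finite set of pairs $(m,n)$, and let $r$ be the orthogonal projection of $v|_Q$ onto the span of the corresponding $e_{mn}$. Put $g=r_x(0,\cdot)$ and $w_n=(\sum_{m:\,(m,n)\notin\cR}|v_{mn}|^2)^{1/2}$. Then for $\theta=\sum_n\theta_n\sin ny\in C_c^\infty(J_0)$, uniformly in $\cR$,
$$|\ip g\theta|\lesssim(\cE+\|Pr\|)|\theta|_s+\sum_n(s+n)|\theta_n|w_n .$$
\end{lem}

\begin{proof}
Let $\mu_n^2=s^2-n^2$ with $\I\mu_n\ge0$, and define
$$\varphi=\Big(1-\frac xa\Big)\sum_n\theta_ne^{i\mu_nx}\sin ny,\quad\text{so that}\quad P\varphi=\frac{2i}a\sum_n\mu_n\theta_ne^{i\mu_nx}\sin ny .$$
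Then $\|\varphi\|_{H^l(Q)}\lesssim s^l|\theta|_s$ for $l=0,1,2$, and hence $\|\partial_\nu\varphi\|_{\partial Q}\lesssim s^{3/2}|\theta|_s$. By \eqref{eq:test} with $\tau=s$ we have $|\ip v{P\varphi}_Q|\lesssim\cE|\theta|_s$. Green's formula gives
$$\ip g\theta=\ip{Pr}\varphi_Q-\ip v{P\varphi}_Q+\ip{v-r}{P\varphi}_Q,$$
and the lemma follows.
\end{proof}

Beurling's theorem (see \cite{KL05}) states that if a separated set of real frequencies has upper uniform density less than $|J'|/2\pi$, then the corresponding exponentials form a Riesz sequence in $L^2(J')$, where $J'$ is an interval. We use it in the following form. Given an interval $J'\subseteq(0,b)$, there is $\varepsilon_0>0$ such that for every $\ell\in\NN$
\begin{equation}\label{eq:Beur}
\sum_{k\in\ZZ}|c_k|^2\le C_\ell\int_{J'}\Big|\sum_{k\in\ZZ}c_ke^{i\pi ky/b}\Big|^2\,\dd y
\end{equation}
for all finitely supported sequences with at most $\varepsilon_0\ell$ non-zero terms among any $\ell$ consecutive ones. The constant does not depend on the support. Otherwise we could take supports with constants tending to infinity and translate them to mutual distances greater than $\ell$, and their union would contradict the theorem.

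\begin{lem}\label{lem:arith}
For each $\varepsilon_0>0$ there are $\ell\in\NN$ and $\rho>0$ with the following property. For every $s$, among any $\ell$ consecutive integers $k$ at most $\varepsilon_0\ell$ satisfy $|(\pi j/a)^2+(\pi k/b)^2-s^2|\le\rho$ for some $j\in\ZZ$.
\end{lem}

\begin{proof}
Let $\gamma=a^2/b^2$. If $\gamma$ is irrational, take $\ell\ge2/\varepsilon_0$. Given three such values of $k$, the second divided difference of $j^2$ with respect to $k$ is a rational number with denominator at most $\ell^3$, and it equals $-\gamma+O(\rho)$. This is impossible for small $\rho$.

Now let $\gamma=\gamma_1/\gamma_2$ with $\gamma_1,\gamma_2\in\NN$. For small $\rho$, all solutions give the same integer value of $\gamma_2j^2+\gamma_1k^2$. There are infinitely many primes $p\ge7$ modulo which $-\gamma_1\gamma_2$ is not a square, for instance those with $p\equiv-1\pmod{4\gamma_1\gamma_2}$. Modulo such a prime the quadratic form is a multiple of the norm form of $\mathbb F_{p^2}$, so it takes each value at most $p+1$ times. The solutions pair off under $j\mapsto-j$, apart from at most two with $j=0$. Hence $k$ lies in at most $(p+3)/2\le5p/7$ residue classes. By the Chinese remainder theorem we may take for $\ell$ a product of sufficiently many of these primes.
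\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
We prove \eqref{eq:goal} with $\beta=\alpha$. By symmetry we may assume that $J_0\ne\emptyset$. Fix a non-negative $\chi_0\in C_c^\infty(J_0)$ equal to $1$ on an interval $J'$, and let $\varepsilon_0$ be as in \eqref{eq:Beur}.

\smallskip
\emph{Case 1: $I=\emptyset$.} Take $\ell$ and $\rho$ from Lemma~\ref{lem:arith}, and use the notation of Lemma~\ref{lem:neu} with $\cR=\{(m,n):|\sigma_{mn}|\le\rho\}$. After decreasing $\rho$, each $n$ occurs in $\cR$ at most once. Put $\cE'=s^{3/2}N+s^2\|h\|$. Since $\tilde\psi_m=0$, estimates \eqref{eq:psi2}, \eqref{eq:mode} and \eqref{eq:row} give $\|Pr\|\lesssim\cE'$ and
$$\|v-r\|_Q^2\lesssim\sum_n\min\{n,s\}^2w_n^2\lesssim s^4\|h\|^2+s^3\sum_nn\psi_n^2\lesssim\cE'^2 .$$
Apply Lemma~\ref{lem:neu} to $\theta=(\chi_0g')'$. The frequencies of $g$ are $O(s)$, so $|\theta|_s\lesssim s\|g'\|$. Also $\theta_n=-n\eta_n$, where the cosine coefficients $\eta_n$ of $\chi_0g'$ satisfy $\sum_n(1+n/s)^4|\eta_n|^2\lesssim\|g'\|^2$. Using \eqref{eq:Beur} and the inequality $(s+n)n\le s\min\{n,s\}(1+n/s)^2$, we obtain
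$$\|g'\|^2\lesssim\int\chi_0|g'|^2=|\ip g\theta|\lesssim s\cE'\|g'\|.$$
On $\cR$ we have $mn\gtrsim s$, so $s\|r\|\lesssim\|g'\|$. Therefore $\|v\|\lesssim\cE'$, which proves \eqref{eq:goal} with $\beta=3$.

\smallskip
\emph{Case 2: $I\ne\emptyset$.} We may assume that $\Gamma$ contains a closed segment $I'\times\{0\}$ of positive length in the interior of the bottom side.

\emph{Step 1: sorting the modes.} Let $\cN=\{(m,n):|\sigma_{mn}|\le s^{1/4}\}$. By \eqref{eq:psi}, \eqref{eq:mode}, \eqref{eq:row} and the analogue of \eqref{eq:row} for sums over $n$,
\begin{equation}\label{eq:far}
\sum_{(m,n)\notin\cN}|v_{mn}|^2\lesssim sN^2+s^2\|h\|^2 .
\end{equation}
Let $L\ge\max\{\pi/a,\pi/b\}$ be a constant, to be fixed in Step 2. Call $\xi\in\cN$ \emph{crowded} if $\xi+k\in\cN$ for some vector $k$ with $0<|k|\le L$. In that case $|k\cdot\xi|\lesssim s^{1/4}$. So the coordinate $t$ of $\xi$ in the direction of $k$ is $O(s^{1/4})$, and the perpendicular coordinate has modulus $s+O(s^{-1/2})$. The lattice lines parallel to $k$ are equally spaced, and only finitely many $k$ occur. For large $s$, therefore, the crowded points fall into $O(1)$ \emph{groups}, at most one for each direction $\RR k$. Each group lies on a single line parallel to $k$, and different groups are at distance $\gtrsim s$ from each other.

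On a group we have $\sigma_{mn}=t^2-E$, where $E=O(s^{1/2})$ is the same for all its points. With $c_0=\min\{\pi/a,\pi/b\}$, all but at most two points of the group satisfy $\big||t|-E_+^{1/2}\big|\ge c_0/2$. Let $\cB$ be the set of crowded points satisfying this inequality, so that
\begin{equation}\label{eq:gap}
|\sigma_{mn}|\gtrsim1+|t|\quad\text{on }\cB .
\end{equation}
Put $\cR=\cN\setminus\cB$. A set of diameter at most $L$ contains at most two points of $\cR$. So does a horizontal or vertical line, because the points of $\cN$ on such a line are consecutive lattice points.

If $k$ is not parallel to an axis, then $m\asymp n\asymp s$ on the group. By \eqref{eq:psi}, \eqref{eq:mode} and \eqref{eq:gap}, its points in $\cB$ satisfy $|v_{mn}|\lesssim(s^{1/2}N+s\|h\|)/(1+|t|)$, which is square summable along the line. Let $B$ and $\tilde B$ be the $\ell^2$-norms of $(v_{mn})$ over the points of $\cB$ in the groups with vertical and horizontal $k$, respectively. With $r$ as in Lemma~\ref{lem:neu}, and in view of \eqref{eq:far}, we have shown that
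\begin{equation}\label{eq:nonres}
\|v-r\|_Q\lesssim s^{1/2}N+s\|h\|+B+\tilde B .
\end{equation}

\emph{Step 2: the resonant modes.} Fix $\ell\ge4/\varepsilon_0$ and let $0<\varepsilon<1$. For large $s$, the points of $\cR$ with $m\ge\varepsilon s$ have distinct values of $n$. Those for which $n$ lies in a given interval of length $\pi\ell/b$ form a set of diameter $O(\ell/\varepsilon)$. If $L$ exceeds this bound there are at most two of them, so \eqref{eq:Beur} applies to the frequencies $\pm n$. The points with $m<\varepsilon s$ contribute $O(\varepsilon s\|r\|)$ to $\|g\|$, as there are at most two for each $n$. Hence
$$\|g\|_{J'}\ge c\Big(\sum_{\cR}m^2|v_{mn}|^2\Big)^{1/2}-C\varepsilon s\|r\|,$$
with $c,C>0$ independent of $\varepsilon$ and $L$. The analogous inequality holds for $\tilde g=r_y(\cdot,0)$ on $I'$. We fix $\varepsilon$ small and then $L$ large, and obtain $s\|r\|\lesssim\|g\|_{J'}+\|\tilde g\|_{I'}$.

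Now $|\chi_0g|_s\lesssim s\|r\|$ and $\|Pr\|\le s^{1/4}\|r\|$. Lemma~\ref{lem:neu} with $\theta=\chi_0g$, together with its analogue for the bottom side, gives
$$s^2\|r\|^2\lesssim\big(\cE+s^{1/4}\|r\|+s\|v-r\|_Q\big)\,s\|r\|.$$
Combining this with \eqref{eq:nonres} we arrive at
\begin{equation}\label{eq:reduced}
\|v\|\lesssim s^{1/2}N+s\|h\|+B+\tilde B .
\end{equation}

\emph{Step 3: modes at almost normal incidence.} We estimate $B$; the same bounds hold for $\tilde B$ by symmetry. In the group with vertical $k$ the index $m\asymp s$ is fixed, $E=s^2-m^2$ and $t=n\lesssim s^{1/4}$. Let
$$\phi(y)=\int_0^av(x,y)\sin mx\,\dd x,\qquad f=\sum v_{mn}\sin ny,\qquad W=\sum\frac{v_{mn}}{\sigma_{mn}}\sin ny,$$
where the sums run over the points of $\cB$ in this group. Then $B^2=\ip\phi f$ and $-W''-EW=f$. By \eqref{eq:gap}, for $l\ge0$,
\begin{equation}\label{eq:bern}
\begin{gathered}
\|f^{(l)}\|+\|W^{(l+1)}\|\lesssim s^{l/4}B,\\
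\|f\|_\infty+\|W'\|_\infty\lesssim s^{1/8}B,\qquad\|W\|_\infty\lesssim B .
\end{gathered}
\end{equation}

For $\theta\in C_c^\infty(J_0)$, the function $\varphi=(1-x/a)\cos(mx)\theta(y)$ satisfies $\|\partial_\nu\varphi\|_{\partial Q}\lesssim\|\theta\|$ and
$$-P\varphi=\frac{2m}a\sin(mx)\theta+\Big(1-\frac xa\Big)\cos(mx)(\theta''+E\theta).$$
So \eqref{eq:test} with $\tau=s^{1/2}$ gives
\begin{equation}\label{eq:T}
|\ip\phi\theta|\lesssim\big(s^{1/4}N+\|h\|+s^{-1/2}\|v\|\big)|\theta|_{s^{1/4}} .
\end{equation}
The same holds for $\theta\in C_c^\infty(J_a)$. Let $Y$ be the finite set of endpoints of the components of $J_0$ and $J_a$. Each component of $J\setminus Y$ lies in $J_0$ or in $J_a$, so \eqref{eq:T} holds for all $\theta\in C_c^\infty(J\setminus Y)$. For small $\delta$ choose $\chi\in C_c^\infty(J\setminus Y)$ with $0\le\chi\le1$ and $|\chi^{(l)}|\lesssim\delta^{-l}$, such that $\chi=1$ at all points of $J$ at distance at least $\delta$ from $Y$.

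First take $\delta=s^{-1/4}$ and
$$\theta=-(\chi W)''-E\chi W=\chi f-2\chi'W'-\chi''W .$$
The derivatives of $\chi$ are supported in a set of length $O(\delta)$, so \eqref{eq:bern} gives $|\theta|_{s^{1/4}}\lesssim s^{3/8}B$. Moreover $\ip\phi{f-\theta}=\ip v{P\varphi}_Q$ for $\varphi=(1-\chi)W\sin mx\in H_0^1(Q)$, and
$$\|\partial_\nu\varphi\|_\Gamma\lesssim m\|(1-\chi)W\|_J+\|W'\|_\infty\lesssim s^{7/8}B .$$
By \eqref{eq:green} and \eqref{eq:psi}, $|\ip\phi{f-\theta}|\lesssim(s\|h\|+s^{5/8}N)B$. Adding \eqref{eq:T} we get
$$B\lesssim s^{5/8}N+s\|h\|+s^{-1/8}\|v\|.$$
With \eqref{eq:reduced} this proves \eqref{eq:goal} for $\beta=5/4$.

Finally suppose that $I$ and $J$ are dense, and take $\delta=s^{-1/3}$. Now $1-\chi$ is supported in a set of length $O(\delta)$. By \eqref{eq:bern}, $\|(1-\chi)f\|\lesssim s^{-1/24}B$ and $|\chi f|_{s^{1/4}}\lesssim s^{1/6}B$. Applying \eqref{eq:T} to $\theta=\chi f$ gives
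$$B\lesssim s^{5/12}N+s^{1/6}\|h\|+s^{-1/24}\|v\|.$$
With \eqref{eq:reduced} this proves \eqref{eq:goal} for $\beta=1$.
\end{proof}

\subsection{Optimality of the upper bounds}\label{sec:opt}

\begin{thm}\label{thm:opt}
In the setting of Theorem~\ref{thm:rect} there are $s_k\to\infty$ with $s_{k+1}/s_k\to1$ such that $\|R(is_k,A)\|\gtrsim s_k^\alpha$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:red}(c) to functions $v\in V$ which are smooth on $\overline Q$ and have $\|v\|\gtrsim1$. For such $v$ and all $\varphi\in V$,
\begin{equation}\label{eq:quasi}
|b_{is}(v,\varphi)|\le s^{-1}\|Pv\|_Q\|\varphi\|+s^{-1}|\ip{\partial_\nu v}\varphi_\Gamma|+\|v\|_*\|\varphi\|_* .
\end{equation}

If $\alpha=3$, say $I=\emptyset$, take $v=e_{mn}$, extended by zero, with $m=\pi/a$, $n=k\pi/b$ and $s^2=m^2+n^2$. By \eqref{eq:psi2} applied to $\varphi$, the right-hand side of \eqref{eq:quasi} is $O(s^{-3/2}\|\varphi\|_*)$. Hence $M(s)\gtrsim s^3$.

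If $\alpha=1$, take instead $m=k\pi/a$ and $n=k\pi/b$. By \eqref{eq:psi} the right-hand side is $O(s^{-1/2}\|\varphi\|_*)$, so $M(s)\gtrsim s$.

If $\alpha=5/4$, we may assume that $J$ is not dense. Let $(y_1,y_2)$ be a component of $(0,b)\setminus\overline J$, and put
$$\eta=\frac\pi{y_2-y_1},\qquad m=\frac{k\pi}a,\qquad s^2=m^2+\eta^2,\qquad\delta=s^{-1/4}.$$
Choose $\chi\in C_c^\infty(y_1-\delta,y_2+\delta)$ equal to $1$ near $[y_1,y_2]$, with $|\chi^{(l)}|\lesssim\delta^{-l}$. The function $\phi(y)=\chi(y)\sin(\eta(y-y_1))$ on $[0,b]$ vanishes at both ends. If $y_1>0$ then, for large $k$, the interval $(y_1-\delta,y_1)$ lies in $J_0$ or in $J_a$, and similarly at $y_2$. So we can write $-\phi''-\eta^2\phi=f_0+f_a$ with $f_0\in C_c^\infty(J_0)$ and $f_a\in C_c^\infty(J_a)$. Moreover
$$\|f_0^{(l)}\|+\|f_a^{(l)}\|\lesssim\delta^{-1/2-l},\qquad\|\phi\|_J\lesssim\delta^{3/2}.$$
On $Q$ define
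$$v=\phi(y)\sin mx+\frac{\cos mx}{2m}\,\Phi,\qquad\Phi(x,y)=(a-x)f_0(y)-xf_a(y).$$
Then $v\in V_-$ and $Pv=-(2m)^{-1}\cos(mx)(\Phi_{yy}+\eta^2\Phi)$. Therefore
$$\|Pv\|_Q\lesssim s^{-1}\delta^{-5/2}=s^{-3/8},\qquad\|\partial_\nu v\|_\Gamma\lesssim s\delta^{3/2}+1\lesssim s^{5/8}.$$
Extend $v$ to $\Omega_+$ as in the proof of \eqref{eq:test}, with $\tau=s^{1/2}$. Then $\|v\|_*\lesssim s^{1/4}s^{-1}\delta^{-1/2}=s^{-5/8}$. Since $\|\varphi\|_\Gamma\lesssim s^{-1/4}\|\varphi\|_*$, estimate \eqref{eq:quasi} becomes
$$|b_{is}(v,\varphi)|\lesssim s^{-11/8}\|\varphi\|+s^{-5/8}\|\varphi\|_* .$$
Thus $1\lesssim s^{-11/8}M(s)+s^{-5/8}M(s)^{1/2}$, and so $M(s)\gtrsim s^{5/4}$. In each case Lemma~\ref{lem:red}(a) completes the proof.
\end{proof}

\begin{rem}\label{rem:slab}
Let $d\ge3$ and let $\Omega_\pm$ be the two halves of $Q$ separated by the hyperplane $x_1=a_1/2$. Then (G2) holds. Take for $v$ the Dirichlet eigenfunction of $\Omega_-$ with frequency $k\pi/a_d$ in $x_d$ and the lowest frequency in the other variables. The sine expansion in $x_d$ again gives $|\ip{\partial_\nu v}\varphi_\Gamma|\lesssim s^{-1/2}\|\varphi\|_*$. So the conclusion of Theorem~\ref{thm:opt} holds here with $\alpha=3$.
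\end{rem}

\section{Energy decay}\label{sec:energy}

To pass to the time domain we use the theorem of Borichev and Tomilov \cite{BT10}.

\begin{thm}\label{thm:BT}
Let $A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space, with $\sigma(A)\subseteq\CC_-$. If $\|R(is,A)\|=O(|s|^\beta)$ as $|s|\to\infty$ for some $\beta>0$, then $\|T(t)A^{-1}\|=O(t^{-1/\beta})$, and $\|T(t)z_0\|=o(t^{-1/\beta})$ for each $z_0\in D(A)$, as $t\to\infty$.
\end{thm}

The following statement contains Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{thm}\label{thm:energy}
\begin{enumerate}[\upshape(a)]
\item Under \textup{(G1)} or \textup{(G2)}, $E_{z_0}(t)=o(t^{-2/3})$ for every $z_0\in D(A)$.
\item In the setting of Theorem~\ref{thm:rect}, or in that of Remark~\ref{rem:slab} with $\alpha=3$, we have $E_{z_0}(t)=o(t^{-2/\alpha})$ for every $z_0\in D(A)$, and
$$\|T(t)A^{-1}\|\asymp t^{-1/\alpha},\qquad t\ge1 .$$
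If a positive function $\rho$ satisfies $\rho(t)=o(t^{-2/\alpha})$, then $E_{z_0}(t)\ne O(\rho(t))$ for some $z_0\in D(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $E_{z_0}(t)=\frac12\|T(t)z_0\|^2$, the upper bounds follow from Theorems~\ref{thm:sg}, \ref{thm:ub}, \ref{thm:rect} and~\ref{thm:BT}. By Theorem~\ref{thm:opt} or Remark~\ref{rem:slab} there are unit vectors $z_k\in D(A)$ with $\|(is_k-A)z_k\|\le Cs_k^{-\alpha}$. Then $\|Az_k\|\lesssim s_k$ and $\|T(t)z_k-e^{is_kt}z_k\|\le Cts_k^{-\alpha}$. For $t\ge1$ take the least $k$ with $s_k^\alpha\ge2Ct$. This gives $\|T(t)A^{-1}\|\gtrsim s_k^{-1}\gtrsim t^{-1/\alpha}$. The last assertion now follows from the uniform boundedness principle.
\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item No elliptic regularity was used in $\Omega_+$. All the results remain true, with the same proofs, if $\ip{\nabla v}{\nabla\varphi}_+$ is replaced by $\ip{K\nabla v}{\nabla\varphi}_+$ for a bounded measurable conductivity matrix $K$ which is real, symmetric and uniformly positive definite.
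\item The bound on the Lipschitz constant in (G2) is needed only for \eqref{eq:graph}. Without it, \eqref{eq:crude} still gives $\|\Pi Pu\|\lesssim s^{1/2}\cE$, and hence $\|R(is,A)\|=O(|s|^4)$ and $E_{z_0}(t)=o(t^{-1/2})$. We do not know whether the rate $t^{-2/3}$ holds for all Lipschitz heat regions when $d\ge3$. Nor do we determine the exact rate for a given non-rectangular wave region, which may be faster than $t^{-2/3}$.
\end{enumerate}
\end{rem}

\end{document}
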